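\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{asmp}{Assumption}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\E}{{\rm E}}
\newcommand{\R}{\mathbb R}
\newcommand{\hK}{\hat K}
\newcommand{\sq}{^{\otimes 2}}
\newcommand{\ER}{{\rm ER}}
\newcommand{\TCR}{{\rm TCR}}

\begin{document}
\title{\LARGE Rate-optimal Factor Number Specification without\\ Ellipticity, Independence or Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Yu, He and Zhang estimate the number of factors from eigenvalue ratios of the multivariate Kendall's tau matrix. They prove consistency for independent elliptical observations with a fixed number of pervasive factors. We prove a Weyl-type inequality for this matrix that holds for every data array, and deduce that the same estimators remain consistent for non-elliptical, serially dependent data with no moments. With a smaller ridge, or none, they detect balanced factors as soon as the factor strength is of larger order than $1+N/T$, under heavy-tailed volatility and two-way dependence. No estimator can improve this order. For errors with independent $\alpha$-stable entries, the Kendall's tau ratio works when $\alpha>1$ and can fail when $\alpha\le1$. We remove this last restriction by modifying the eigenvalues. The resulting estimator reaches the order $1+N/T$, up to an arbitrarily slowly growing factor, for errors that are only tight and weakly dependent and for delocalized factors of arbitrarily unequal strengths.

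\section{Introduction}

Nearly every use of a large factor model begins with a choice of the number of factors $r$ from $N$ series observed over $T$ periods. The standard tools are the information criteria of Bai and Ng \cite{BN}, the eigenvalue differences of Onatski \cite{On}, and the ratio criteria of Lam and Yao \cite{LY}, Ahn and Horenstein \cite{AH} and Xia et al.\ \cite{XLW}. They are built on sample second moments and become unreliable under heavy tails.

Yu, He and Zhang \cite{YHZ} applied two ratio criteria to the multivariate Kendall's tau matrix, obtaining the estimators MKER and MKTCR. Their Theorem 3.1 gives consistency with no moment condition, provided that the observations are independent, the factors and errors are jointly elliptical, $r$ is fixed, and all factors are pervasive. They suggested that fourth moments are hard to avoid once ellipticity is dropped. They left open the cases of serial dependence, skewness, and factors independent of the errors. He et al.\ \cite{HKYZ} estimated loadings in the same model, and Barigozzi and D'Innocenzo \cite[Remark 4]{BD} recently noted that the theory is still confined to independent elliptical data.

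Other robust estimators have appeared since. The closest is that of Cen, Yan and Cho \cite{CYC}, which tolerates $o(TN^{-1/4})$ anomalous observations. Its consistency is proved for independent elliptical data with pervasive factors and $\sqrt N\ln N=o(T)$. Qiu, Li and Yao \cite{QLY} use the Spearman matrix and find its exact phase transition for factors of bounded strength, when $N/T$ converges and the errors are independent Gaussian scale mixtures. Jha \cite{Jha} studies a rank-based permutation method for independent error series. Barigozzi, Cho and Maeng \cite{BCM} allow dependence but need more than two moments. Quantile factor analysis \cite{CDG} replaces error moments by density conditions, for bounded pervasive factors.

This paper strengthens the theorem of \cite{YHZ} in three steps. First, we give a criterion for the consistency of MKER and MKTCR that involves no distributional model (Theorem \ref{t1}). It settles the cases left open in \cite{YHZ}, covers the anomaly range of \cite{CYC} with no relation between $N$ and $T$, and allows $r$ to grow. Second, we show that the estimators detect weak factors down to the order $1+N/T$, and that this order is optimal (Theorems \ref{t2} and \ref{t3}). Third, we find the entrywise tail index at which Kendall's tau breaks down (Proposition \ref{p1}), and give a modified estimator for which the tails play no role (Theorem \ref{t4}). That estimator is defined by a nonconvex minimization, and we do not know how to compute it in polynomial time.

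Our notation is as follows. Put $m=\min\{N,T\}$; all limits are taken as $m\to\infty$. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\lambda_j(\cdot)$ for the $j$-th largest eigenvalue, and $x\sq=xx^\top$. Scalar functions act on matrices entrywise, and $0/0=0$. The symbol $\avg$ is the average over the $n=T(T-1)/2$ pairs $p=(s,t)$, $s<t$. We write $X\lesssim Y$ for $X=O_p(Y)$, $X\ll Y$ for $X=o_p(Y)$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$. Positive constants $c,C$ may change between occurrences. An estimator is consistent if $\Pr(\hat r=r)\to1$.

Section \ref{s2} gives the model and the assumptions, Section \ref{s3} the estimators and the results, and Section \ref{s4} the remaining questions. All proofs are in the Appendix.

\section{Preliminaries}\label{s2}

\subsection{Multivariate Kendall's Tau Matrix}

\begin{definition}
Let $S(x)=x/\|x\|$. The sample Kendall's tau matrix and the sample sign covariance matrix of vectors $x_1,\dots,x_T$ are
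\[
\hK_x=\avg S(x_s-x_t)\sq,\qquad \hat S_x=\frac1T\sum_{t=1}^TS(x_t)\sq .
\]
For a stationary sequence, $K_x=\E\,S(x_1-x_1')\sq$, where $x_1'$ is an independent copy of $x_1$.
\end{definition}

For vectors in $\R^N$, the matrix $\hK_x$ has trace at most one and rank at most $m$.

\subsection{Factor Model without Shape Constraints}

We observe
\begin{equation}
y_t=\mu+\Lambda F_t+u_t\in\R^N,\qquad t=1,\dots,T,
\end{equation}
where $\Lambda$ is a deterministic $N\times r$ matrix of rank $r\ge1$. Let $P$ be the projection onto its column space. The \emph{strengths} $\theta_1\ge\dots\ge\theta_r$ are the eigenvalues of $\Lambda^\top\Lambda$, and $\theta_{r+1}=0$. Pervasive factors have $\theta_j\asymp N$. For $p=(s,t)$ put
\[
a_p=\Lambda(F_s-F_t),\qquad b_p=u_s-u_t,\qquad d_p^2=\|a_p\|^2+\|b_p\|^2,
\]
and define
\begin{equation}
G=\avg\frac{a_p\sq}{d_p^2},\qquad g_j=\lambda_j(G),\qquad h=\avg\frac{\|b_p\|^2}{d_p^2},\qquad \eta=\avg\langle S(a_p),S(b_p)\rangle^2 .
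\end{equation}
Thus $g_j\le1$ is the share of the $j$-th factor in the pairwise differences, $g_j=0$ for $j>r$, and $h$ is the share of the errors. Throughout, $\kappa\ge1/m$ is a deterministic sequence, called the noise level. Each result uses only the assumptions it names.

\begin{asmp}\label{a1}
$\|\hK_u\|+\eta\lesssim\kappa$.
\end{asmp}

This is the usual spectral bound on the errors, with Kendall's tau in place of the covariance. We always have $\eta\le r\|\hK_u\|$ (Lemma \ref{l1}). For fixed $r$ the assumption therefore concerns the errors alone, and their dependence on the factors is arbitrary.

\begin{asmp}\label{a2}
The number $r$ is fixed. There are affinely independent points $x_0,\dots,x_r\in\R^r$ such that, for every $\epsilon>0$ and some $c_\epsilon>0$, with probability tending to one $\#\{t:\|F_t-x_k\|<\epsilon\}\ge c_\epsilon T$ for all $k$.
\end{asmp}

By the ergodic theorem, this holds for every stationary ergodic process whose marginal law is not carried by an affine hyperplane.

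\begin{asmp}\label{a3}
The deterministic sequence $\nu$ satisfies $\theta_1=O(\nu)$ and
$\lim_{M\to\infty}\limsup T^{-1}\sum_t\Pr(\|u_t\|^2>M\nu)=0$.
\end{asmp}

This only names the scale of the data. In the usual settings $\nu=N$. The next assumption replaces Assumptions \ref{a1} and \ref{a3} in Theorem \ref{t4}.

\begin{asmp}\label{a4}
(i) $\sum_iP_{ii}^2=O(1/N)$. (ii) $\lim_{M\to\infty}\limsup(NT)^{-1}\sum_{i,t}\Pr(|u_{it}|>M)=0$. (iii) $\|\avg\tanh(b_p)\sq\|\lesssim N\kappa$.
\end{asmp}

Part (i) says that the loadings are delocalized. Some such condition is necessary, since adding an arbitrary process to one error series preserves (ii) and (iii). Part (ii) is tightness, with no rate. Part (iii) expresses weak dependence through a bounded function. The following lemma verifies the two spectral conditions.

\begin{lemma}\label{l0}
(i) Suppose that $u_t=\sigma_te_t$, where the $\sigma_t$ are arbitrary nonzero random scalars and
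\begin{equation}\label{vol}
\|(e_1,\dots,e_T)\|^2\lesssim N+T,\qquad \max_t\Pr(\|e_t\|^2<cN)=O(1/m).
\end{equation}
Then $\|\hat S_u\|+\|\hK_u\|\lesssim1/m$.

(ii) Let $u_t$ be strictly stationary, with any marginal law and with $\beta$-mixing coefficients $\beta(\ell)$, which may depend on $N$. For every measurable $\phi:\R^N\to\R^N$ with $\|\phi\|\le1$ and every integer $\ell\ge1$,
\[
\E\|\avg\phi(b_p)\sq\|\le C\Big\{\|\E\,\phi(u_1-u_1')\sq\|+\beta(\ell)+\frac{\ell\ln(2m)}T\Big\},
\]
where $C$ is absolute. This applies to $\phi=S$ and to $\phi=N^{-1/2}\tanh$.

(iii) Assumption \ref{a4}(iii) holds with $\kappa=1/m$ if the $u_{it}$ are independent with arbitrary laws not depending on $t$. It also holds with $\kappa=1/m$ if $u_{it}=\sigma_{it}e_{it}$, where $(e_{it})$ is a centered Gaussian array whose $NT\times NT$ covariance matrix has eigenvalues in $[c,C]$, and $(\sigma_{it})$ is any array independent of it.
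\end{lemma}

Condition \eqref{vol} holds for the Gaussian arrays in (iii). It also holds for the errors $\Sigma_1^{1/2}\mathcal E\,\Sigma_2^{1/2}$ of \cite{AH,On}, when $\mathcal E$ has i.i.d.\ standardized entries with four moments and $\Sigma_1,\Sigma_2$ have eigenvalues in $[c,C]$; use \cite{La} and Chebyshev's inequality. The $\sigma_t$ may depend on everything else and need have no moments. In particular, (i) covers multivariate $t$ and skew-$t$ errors with well-conditioned scatter matrices, since a skew-normal vector is a Gaussian vector times a dependent sign.

\section{Methodology and Theoretical Properties}\label{s3}

The proof in \cite{YHZ} passes through a formula for the eigenvalues of $K_y$ that is special to elliptical laws. We compare $\hK_y$ directly with the matrix $G$, whose rank is at most $r$.

\begin{lemma}\label{l1}
For arbitrary $\Lambda$, $F_t$, $u_t$ and every $j\le N$,
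\begin{align}
\big|\lambda_j(\hK_y)^{1/2}-g_j^{1/2}\big|&\le\|\hK_u\|^{1/2}+\eta^{1/2},\label{weyl}\\
\Big\{\sum_{i\ge j}\lambda_i(\hK_y)\Big\}^{1/2}&\ge\big\{h-(j+r)\|\hK_u\|\big\}_+^{1/2}-\eta^{1/2}.\label{tail}
\end{align}
Moreover, $\eta\le r\|\hK_u\|$ and $\|\hK_u\|\le6\|\hat S_u\|$.
\end{lemma}

Fix a ridge $\delta\in[0,1]$ and an upper bound $k_{\max}\in[r,m-1]$. Put $\hat\lambda_j=\lambda_j(\hK_y)+\delta$ and $V_j=\sum_{i=j+1}^m\hat\lambda_i$.

\medskip\noindent\textbf{Estimators 1 and 2: MKER and MKTCR \cite{YHZ}.} These maximize, over $1\le j\le k_{\max}$, the respective criteria
\[
\ER_j=\frac{\hat\lambda_j}{\hat\lambda_{j+1}},\qquad
\TCR_j=\frac{\ln(1+\hat\lambda_j/V_{j-1})}{\ln(1+\hat\lambda_{j+1}/V_j)}.
\]
The original ridge is $\delta=c/\sqrt m$. To state the main criterion, put
\[
\bar\delta=\delta+\frac1m,\qquad q=1+\frac\kappa{\bar\delta},\qquad R_j=\frac{g_j+\bar\delta}{g_{j+1}+\bar\delta},\qquad R^*=\max\{1,R_1,\dots,R_{r-1}\}.
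\]

\begin{theorem}\label{t1}
Let Assumption \ref{a1} hold, with $r$ possibly diverging. Suppose either that $\delta\ge c/m$ and $r\le m/2$, or that $h\gtrsim1$ and $k_{\max}\kappa\to0$.

(a) If $R_r\gg q\max\{q,R^*\}$, then MKER and MKTCR are consistent.

(b) If $q=O(1)$ and $R_r\ll R^*$, then both are smaller than $r$ with probability tending to one.
\end{theorem}

When $\kappa=O(\bar\delta)$, the two parts match up to constant factors. We next express the criterion through the strengths.

\begin{theorem}\label{t2}
Let Assumptions \ref{a1}--\ref{a3} hold.

(a) If $\delta\ge c/m$ and $\theta_r/\nu\gg(\delta+\kappa)^{1/2}+\kappa^2/\delta$, then MKER and MKTCR are consistent. In particular, with the original ridge they are consistent whenever $\theta_r\asymp\nu$ and $\kappa=o(m^{-1/4})$.

(b) Suppose that the errors are as in Lemma \ref{l0}(i), $\nu=N$, $T^{-1}\sum_t\|F_t/\sigma_t\|^2\lesssim1$ and $k_{\max}=o(m)$. Then for every $\delta\in[0,1]$, both conclusions of Theorem \ref{t1} hold with $q=O(1)$ and with $R_j$ replaced by
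\[
\frac{\theta_j+N\bar\delta}{\theta_{j+1}+N\bar\delta}.
\]
In particular, if $\theta_1\asymp\theta_r$ and $0\le\delta\le C/m$, both estimators are consistent whenever
\begin{equation}\label{thr}
\theta_r\gg1+N/T .
\end{equation}

(c) If $\kappa\ll\omega\ll\theta_r/\nu$, then $\#\{j:\lambda_j(\hK_y)>\omega\}$ is consistent.
\end{theorem}

Parts (a) and (c) contain no moment condition. The conditions in (b) concern $(F_t,u_t)/\sigma_t$, so the observations still need have no moments. The elliptical model also gives an example with diverging $r$.

\begin{corollary}\label{c1}
Let $(F_t^\top,u_t^\top)^\top=\mu_0+\xi_t\,{\rm diag}(I_r,\Gamma)U_t$, where the $U_t$ are i.i.d.\ uniform on a unit sphere and $(\xi_t)$ is any sequence of nonzero random variables independent of $(U_t)$. Suppose that $\Sigma_u=\Gamma\Gamma^\top$ satisfies $c\le\lambda_m(\Sigma_u)\le\lambda_1(\Sigma_u)\le C$. If $\delta\ge c/m$, $\theta_1\asymp\theta_r\gg N\delta$ and $r\delta\to0$, then MKER and MKTCR are consistent.
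\end{corollary}

Theorem 3.1 of \cite{YHZ} is contained in the case of i.i.d.\ $\xi_t$, fixed $r$, $\theta_j\asymp N$ and $\delta=c/\sqrt m$. The choice $\delta=1/m$ permits the whole range \eqref{thr} together with any $r=o(m)$. The next result shows that \eqref{thr} cannot be weakened, even for Gaussian data.

\begin{theorem}\label{t3}
Fix $r\ge1$ and $C_0>0$, and let $0<\theta\le C_0(1+N/T)$. Consider the models with $r$ or $r+1$ i.i.d.\ standard Gaussian factors, all strengths in $[\theta/2,2\theta]$, $\sum_iP_{ii}^2\le C_r/N$ for a suitable constant $C_r$, and a centered Gaussian error array, independent of the factors, whose covariance matrix has eigenvalues in $[1,1+3C_0]$. Every estimator of the number of factors has error probability at least $1/2-o(1)$ in one of these models.
\end{theorem}

\begin{remark}
Replacing $k$ observations by arbitrary vectors, and absorbing the change into $u_t$, alters $\|\hK_u\|$, $\eta$ and each $g_j$ by at most $2k/T$. By Theorem \ref{t1}, the original estimators therefore tolerate $k=o(Tm^{-1/4})$ adversarial anomalies whenever $g_r\asymp1$ and $\kappa=o(m^{-1/4})$. The exponent $1/4$ in the noise level is sharp for this ridge. Indeed, take a Gaussian model with white noise and $r$ pervasive factors, and add a factor of strength $N\kappa$, where $m^{-1/4}\ll\kappa\ll1$. Regarded as part of the error, it gives noise level $\kappa$ by \eqref{gauss} below. Yet by Theorem \ref{t2}(b) both estimators return $r+1$, for any fixed $k_{\max}>r$.
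\end{remark}

One may hope that Kendall's tau works under all heavy tails. This is false when the large values occur in individual entries.

\begin{proposition}\label{p1}
Let $r$ be fixed, $\Lambda^\top\Lambda=NI_r$ and $T\gg N\ln N$. Let the $F_t$ be i.i.d.\ standard Gaussian and $u_{it}=s_i\varepsilon_{it}$, where $1\le s_i\le\bar s$ and the $\varepsilon_{it}$ are i.i.d.\ standard symmetric $\alpha$-stable and independent of the factors.

(a) If $1<\alpha<2$, then MKER and MKTCR with $\delta=1/m$ are consistent for every fixed $\bar s$.

(b) If $\alpha\le1$, there are a fixed $\bar s$ and scales $s_i$ such that $\limsup\Pr(\hat r_{MKER}=r)\le1/4$, for every choice of ridge and every $k_{\max}>r$.
\end{proposition}

The eigenvalues of $\hK_y$ are obtained by transforming the differences and then removing a low-rank matrix. An entrywise transformation would control heavy entries but destroy the low rank. We therefore reverse the order of the two operations. Measuring fit by the spectral norm of a residual is an idea taken from the matrix Dantzig selector \cite{CP}.

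\medskip\noindent\textbf{Estimator 3: Bounded Residual Eigenvalues (BRE).} Let $X$ be the $N\times n$ matrix with columns $y_s-y_t$. For a threshold $\omega>0$ put
\[
\zeta_j=\inf_{\rank L<j}\frac{\|\tanh(X-L)\|^2}{Nn},\qquad \hat r_{BRE}=\#\{j:\zeta_j>\omega\}.
\]

\begin{theorem}\label{t4}
Let Assumptions \ref{a2} and \ref{a4} hold, and put $\rho=\min\{1,\theta_r/N\}$. Then
\begin{equation}\label{zeta}
\zeta_{r+1}\lesssim\kappa,\qquad \rho\lesssim\zeta_r+\kappa .
\end{equation}
Consequently $\hat r_{BRE}$ is consistent whenever $\kappa\ll\omega\ll\rho$. If $\kappa=O(\delta)$ and $\rho\gg\sqrt\delta$, the maximizer of $(\zeta_j+\delta)/(\zeta_{j+1}+\delta)$ over $1\le j\le k_{\max}$ is consistent as well.
\end{theorem}

No condition is placed on $\theta_1$, on the tails of the factors or errors, or on the dependence between them. Suppose $\kappa=1/m$, as in Lemma \ref{l0}(iii), and take $\omega=w_m/m$, where $w_m=o(m)$ tends to infinity as slowly as we please. Then BRE is consistent whenever $\theta_r\gg w_m(1+N/T)$. The models in Theorem \ref{t3} satisfy these assumptions, so heavy tails do not change the order of the detection threshold.

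\section{Conclusions}\label{s4}

The Kendall's tau estimators need neither ellipticity nor independence, and with a ridge of order at most $1/m$ they reach the optimal order $1+N/T$ for balanced factors. They can fail under entrywise tails of index at most one, whereas BRE has no such restriction. Three questions are not answered here. The first is whether Theorem \ref{t4} can be matched in polynomial time. The second is the exact constant in the threshold, as found for the Spearman matrix in \cite{QLY}. The third is the threshold for $N\gg T$ when the errors are known to be serially independent, since our lower bound uses serial dependence in that regime.

\appendix
\begin{center}APPENDIX\end{center}
\section{Proof of Main Results}

A \emph{matching} is a set of $n_0=\lfloor T/2\rfloor$ disjoint pairs. Every pair lies in equally many matchings, so an average over all pairs is the mean of the averages over matchings. By convexity, a bound on an expected norm that holds for every matching also holds for $\avg$. This device is due to Hoeffding \cite{Ho} and is used in \cite{YHZ}.

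\medskip\noindent\textbf{Proof of Lemma \ref{l1}.}
For vectors $a,b$ and $d^2=\|a\|^2+\|b\|^2$ we have
\begin{equation}\label{key}
\|S(a+b)-(a+b)/d\|\le|\langle S(a),S(b)\rangle| .
\end{equation}
This is trivial if $a+b=0$. Otherwise the left side equals
\[
\Big|1-\frac{\|a+b\|}d\Big|\le\Big|1-\frac{\|a+b\|^2}{d^2}\Big|=\frac{2|\langle a,b\rangle|}{d^2},
\]
and $d^2\ge2\|a\|\|b\|$.

Let $Z,\tilde A,\tilde B$ have the columns $S(a_p+b_p)/\sqrt n$, $a_p/(d_p\sqrt n)$ and $b_p/(d_p\sqrt n)$, and put $D=Z-\tilde A-\tilde B$. Then
\[
ZZ^\top=\hK_y,\quad \tilde A\tilde A^\top=G,\quad \tilde B\tilde B^\top\preceq\hK_u,\quad \|\tilde B\|_F^2=h,\quad \|D\|_F^2\le\eta,
\]
the last by \eqref{key}. Weyl's inequality for singular values gives \eqref{weyl}.

Let $Q$ project onto the orthogonal complement of the columns of $\Lambda$ and the first $j-1$ eigenvectors of $\hK_y$. The left side of \eqref{tail} is at least $\|QZ\|_F\ge\|Q\tilde B\|_F-\eta^{1/2}$. Since $I-Q$ has rank at most $j+r$, we have $\|Q\tilde B\|_F^2\ge h-(j+r)\|\tilde B\|^2$. This proves \eqref{tail}. Also $\eta\le\avg\|PS(b_p)\|^2=\Tr(P\hK_u)\le r\|\hK_u\|$.

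For the last claim, if $u_t\ne0$ then $\sum_{s\ne t}\langle S(u_s),S(u_t)\rangle^2\le T\|\hat S_u\|-1\le(T-1)\|\hat S_u\|$. Hence
\begin{equation}\label{cos}
\avg\langle S(u_s),S(u_t)\rangle^2\le\|\hat S_u\|.
\end{equation}
By Cauchy--Schwarz, $(u_s-u_t)\sq/(\|u_s\|^2+\|u_t\|^2)\preceq S(u_s)\sq+S(u_t)\sq$, and the right side averages to $2\hat S_u$. Applying \eqref{key} with $a=u_s$ and $b=-u_t$ now gives $\|\hK_u\|^{1/2}\le(\sqrt2+1)\|\hat S_u\|^{1/2}$. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{l0}.}
(i) Since $S(u_t)\sq=S(e_t)\sq$,
\[
\|\hat S_u\|\le\frac{\|(e_1,\dots,e_T)\|^2}{cNT}+\frac{\#\{t:\|e_t\|^2<cN\}}T\lesssim\frac1m .
\]
Lemma \ref{l1} then bounds $\|\hK_u\|$.

(ii) Put $k_0=\|\E\phi(u_1-u_1')\sq\|$. First let $z_1,\dots,z_k$, $k\le T$, be independent copies of $\phi(u_1-u_1')$, and let $Y=\|\sum z_i\sq\|$. We follow Rudelson \cite{Ru}. For independent signs $\epsilon_i$ and symmetric $d\times d$ matrices $M_i$, one has $\E\|\sum\epsilon_iM_i\|\le\{2\ln(2d)\|\sum M_i^2\|\}^{1/2}$ \cite{Tr}. Symmetrize and apply this on the span of the $z_i$, which has dimension at most $m$. We get $\E Y\le kk_0+2\{2\ln(2m)\,\E Y\}^{1/2}$, and therefore $\E Y\le2kk_0+8\ln(2m)$.

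At most $\ell T$ pairs have $t-s<\ell$. Join two of the remaining pairs by an edge if an index of one is at distance less than $\ell$ from an index of the other. This graph has maximal degree less than $4\ell T$, so it has a proper coloring with $4\ell T$ colors. In a color class of $k$ pairs, all $2k$ indices are at least $\ell$ apart. Successive use of Berbee's coupling lemma \cite{Be} replaces the corresponding $u_t$ by independent vectors with the same marginal law, each differing from the original with probability at most $\beta(\ell)$. The sum over the class thus has expected norm at most $2kk_0+8\ln(2m)+2k\beta(\ell)$. Add these bounds, add $\ell T$ for the omitted pairs, and divide by $n$.

(iii) Fix a matching and let $H$ be the $N\times n_0$ matrix with columns $\tanh(b_p)$. It suffices to show that $\E\|H\|^2\le C(N+T)$. By the usual net argument \cite[Section 4.4]{Ve}, this follows if $v^\top Hw$ is sub-Gaussian with a uniform constant for all unit vectors $v,w$. In the first case the entries of $H$ are independent, symmetric and bounded, so Hoeffding's lemma applies.

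In the second case, condition on $(\sigma_{it})$ and write $e=\sqrt c\,z+e'$. Here $z$ is standard Gaussian, and $e'$ is an independent centered Gaussian array with covariance at most $CI$. Given $e'$, the entries of $H-\E_zH$ are independent, centered and bounded, so Hoeffding's lemma applies to this part. The $(i,p)$ entry of $\E_zH$ is an odd function of
\[
(\sigma_{is}e'_{is}-\sigma_{it}e'_{it})/(\sigma_{is}^2+\sigma_{it}^2)^{1/2}.
\]
This function is $c^{-1/2}$-Lipschitz, being the convolution of a function bounded by one with the $\mathcal N(0,c)$ density. Different entries involve disjoint coordinates of $e'$. Hence $v^\top(\E_zH)w$ is a centered $c^{-1/2}$-Lipschitz function of $e'$, and Gaussian concentration completes the proof. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{t1}.}
All bounds below are uniform in $j$. We first note that
\begin{equation}\label{floor}
\hat\lambda_{k_{\max}+1}\gtrsim\bar\delta,\qquad V_r\gtrsim1 .
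\end{equation}
This is immediate if $\delta\ge c/m$ and $r\le m/2$. In the other case \eqref{tail} gives $\sum_{i>k_{\max}}\lambda_i(\hK_y)\gtrsim1$, and $\hK_y$ has at most $m$ nonzero eigenvalues.

Put $x_j=\hat\lambda_j/V_{j-1}\le1$, so that $x_j/x_{j+1}=\ER_jV_j/V_{j-1}$. The inequality $\ln(1+Rx)\le R\ln(1+x)$ for $R\ge1$ gives $\TCR_j\le\ER_j$ for all $j$. Since $x\ln2\le\ln(1+x)\le x$ on $[0,1]$ and $V_{j-1}\le V_j+2$,
\[
\TCR_j\ge\ER_j\,\frac{V_r\ln2}{V_r+2}\gtrsim\ER_j\qquad(j\le r).
\]
It is therefore enough to compare the orders of the $\ER_j$.

(a) The hypothesis implies $g_r=\bar\delta(R_r-1)\gg q\bar\delta=\bar\delta+\kappa$. By \eqref{weyl} and \eqref{floor}, $\hat\lambda_j\asymp g_j+\bar\delta$ for $j\le r$, and $\bar\delta\lesssim\hat\lambda_j\lesssim q\bar\delta$ for $r<j\le k_{\max}+1$. Thus $\ER_j\lesssim R^*$ for $j<r$, $\ER_j\lesssim q$ for $j>r$, and $\ER_r\gtrsim R_r/q\gg\max\{q,R^*\}$.

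(b) Now \eqref{weyl} and \eqref{floor} give $\hat\lambda_j\asymp g_j+\bar\delta$ for all $j\le k_{\max}+1$. Since $R^*\gg R_r\ge1$, we get $\max_{j<r}\ER_j\asymp R^*\gg R_r\asymp\max_{j\ge r}\ER_j$. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{t2}.}
Choose disjoint balls $\mathcal B_0,\dots,\mathcal B_r$ around the points of Assumption \ref{a2}, so small that
\begin{equation}\label{balls}
\sigma_{\min}(z_1,\dots,z_r)\ge c\quad\text{whenever }z_k\in\mathcal B_k-\mathcal B_0\text{ for }k=1,\dots,r,
\end{equation}
where $\sigma_{\min}$ is the least singular value. For each unit $v\in\R^r$ there is then a $k$ with $|v^\top z|\ge c/\sqrt r$ for all $z\in\mathcal B_k-\mathcal B_0$; otherwise we could pick $z_1,\dots,z_r$ violating \eqref{balls}. With probability tending to one, every set $\mathcal I_k=\{t:F_t\in\mathcal B_k\}$ has at least $2c_0T$ elements, for some $c_0>0$.

Given $\epsilon>0$, Assumption \ref{a3} and Markov's inequality provide an $M$ such that, with probability at least $1-\epsilon$ for large $m$, at most $c_0T$ indices have $\|u_t\|^2>M\nu$. Delete these indices. For each $k\ge1$ there remain at least $c_0^2T^2$ pairs joining $\mathcal I_0$ to $\mathcal I_k$, and all of them have $d_p^2\le C_M\nu$. Hence $\avg(F_s-F_t)\sq/d_p^2\succeq(c_M/\nu)I_r$, and
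\begin{equation}\label{low}
g_j\gtrsim\theta_j/\nu\qquad(j\le r).
\end{equation}

(a) Put $\rho_0=\theta_r/\nu$. By \eqref{low} and $g_1\le1$, we have $R_r\gtrsim\rho_0/\delta$ and $R^*\lesssim1/\rho_0$. Also $q\asymp(\delta+\kappa)/\delta$. The hypothesis gives $\rho_0^2\gg\delta+\kappa$ and $\rho_0\gg\delta+\kappa^2/\delta$. These imply $R_r\gg qR^*$ and $R_r\gg q^2$, so Theorem \ref{t1}(a) applies.

(b) By Lemmas \ref{l0}(i) and \ref{l1} we may take $\kappa=1/m$. Let $\mathcal P$ be the set of pairs with $\|e_s\|^2,\|e_t\|^2\ge cN$ and $|\langle S(u_s),S(u_t)\rangle|\le1/2$. By \eqref{vol} and \eqref{cos}, it misses a fraction $O_p(1/m)$ of all pairs. On $\mathcal P$ we have $\|b_p\|^2\ge cN(\sigma_s^2+\sigma_t^2)/2$, so by Cauchy--Schwarz
\[
w_p:=\frac{N\|F_s-F_t\|^2}{\|b_p\|^2}\le\frac2c\big(\|F_s/\sigma_s\|^2+\|F_t/\sigma_t\|^2\big).
\]
Thus $\avg1_{\mathcal P}w_p\lesssim1$. If the unit vector $v$ is orthogonal to the first $j-1$ left singular vectors of $\Lambda$, then $(v^\top a_p)^2\le\theta_j\|F_s-F_t\|^2$. The min-max principle gives $g_j\lesssim\theta_j/N+1/m$. Together with \eqref{low}, this yields $g_j+\bar\delta\asymp\theta_j/N+\bar\delta$. Finally, $h\ge\avg1_{\mathcal P}(1+\theta_1w_p/N)^{-1}\gtrsim1$ by Jensen's inequality. Theorem \ref{t1} now applies, and \eqref{thr} follows from $N/m\asymp1+N/T$.

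(c) By \eqref{weyl} and \eqref{low}, $\lambda_{r+1}(\hK_y)\ll\omega\ll\lambda_r(\hK_y)$. \qed

\medskip\noindent\textbf{Proof of Corollary \ref{c1}.}
Given $(\xi_t)$, the vector $\xi_sU_s-\xi_tU_t$ is rotation invariant and almost surely nonzero. Multiply its direction by an independent chi variable to get a standard Gaussian vector $(f_p^\top,z_p^\top)^\top$ with $f_p\in\R^r$. These vectors are independent along every matching. Neither $G$, $\hK_u$ nor $\eta$ changes when $(a_p,b_p)$ is rescaled, so we may assume that $a_p=\Lambda f_p$ and $b_p=\Gamma z_p$.

Suppose that $x_p\sim\mathcal N(0,\Omega)$ are independent along matchings. Chevet's inequality and Gaussian concentration \cite{Ve} give $\E\|\sum x_p\sq\|\le C(n_0\|\Omega\|+\Tr\Omega)$ for the sum over a matching. Chebyshev's inequality gives $\Pr(\|x_p\|^2<\Tr\Omega/2)\le8\|\Omega\|/\Tr\Omega$. Splitting on this event,
\begin{equation}\label{gauss}
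\E\|\avg S(x_p)\sq\|\le C(\|\Omega\|/\Tr\Omega+1/T).
\end{equation}
Since $\Tr\Sigma_u\ge cm$, we get $\E\|\hK_u\|=O(1/m)$. As $a_p$ and $b_p$ are independent, $\E\eta\le\|\E S(b_p)\sq\|\le\E\|\hK_u\|$. So Assumption \ref{a1} holds with $\kappa=1/m$.

Put $\tau=\E d_p^2=\Tr\Sigma_u+\sum_j\theta_j$. The hypotheses give $\theta_r\gg1$, $r=o(m)$ and $\theta_r/\tau\gtrsim\min\{\theta_r/N,1/r\}\gg\delta$. The matrix $G$ is a diagonal block of $\avg S(x_p)\sq$ for $x_p=(a_p^\top,b_p^\top)^\top$, so \eqref{gauss} yields $g_1\lesssim\theta_1/\tau$. For unit $v\in\R^r$, Cauchy--Schwarz gives
\[
\avg\frac{(v^\top f_p)^2}{d_p^2}\ge\frac{(\avg|v^\top f_p|)^2}{\avg d_p^2}.
\]
The denominator is $O_p(\tau)$. Symmetrization and contraction along matchings give
\[
\E\sup_{\|v\|=1}\big|\avg|v^\top f_p|-\sqrt{2/\pi}\big|\le4\sqrt{r/n_0}\to0 .
\]
Hence $g_r\gtrsim\theta_r/\tau$. Thus $R^*\le g_1/g_r\lesssim1\ll R_r$, and Theorem \ref{t1}(a) applies. \qed

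\medskip\noindent\textbf{Proof of Theorem \ref{t3}.}
Let $y_t=\Lambda F_t+\lambda f_t+z_t$ with all entries independent. The entries of $(\Lambda,\lambda)\in\R^{N\times(r+1)}$ are $\mathcal N(0,\theta/N)$, and those of $F_t,f_t,z_t$ are $\mathcal N(0,1)$. By the law of large numbers, $\Lambda$ and $(\Lambda,\lambda)$ satisfy the conditions on the loadings with probability tending to one. Given $(\Lambda,\lambda)$, this is a model with $r+1$ factors and white noise.

Now regard $\lambda f_t+z_t$ as the error. If $N\le T$, then $\theta\le2C_0$, and given $(\Lambda,\lambda)$ the error covariance is $I_T\otimes(I_N+\lambda\lambda^\top)$. If $N>T$, then $\theta T/N\le2C_0$, and given $\Lambda$ and $f=(f_t)$ it is $(I_T+\theta ff^\top/N)\otimes I_N$. In both cases its eigenvalues lie in $[1,1+3C_0]$ with probability tending to one. Up to mass $o(1)$, the law of the data is therefore both a mixture of admissible models with $r$ factors and a mixture of admissible models with $r+1$ factors. The claim follows from $\Pr(\hat r\ne r)+\Pr(\hat r\ne r+1)\ge1$. \qed

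\medskip\noindent\textbf{Proof of Proposition \ref{p1}.}
Here $m=N$. Put $\nu=N^{2/\alpha}$ and let $\varepsilon\in\R^N$ have i.i.d.\ stable entries, so that $b_p$ has the law of $2^{1/\alpha}(s_i\varepsilon_i)_i$. We use three standard facts: $\varepsilon_1$ has a bounded density, $\Pr(|\varepsilon_1|>x)\asymp x^{-\alpha}$ for $x\ge1$, and $\|\varepsilon\|^2\lesssim\nu$. The first two show that $\E e^{-x\varepsilon_1^2}$ is at most $\exp(-cx^{\alpha/2})$ for $x\le1$ and at most $\min\{e^{-c},Cx^{-1/2}\}$ for $x\ge1$. Hence $\E\|\varepsilon\|^{-2}=\int_0^\infty(\E e^{-x\varepsilon_1^2})^Ndx\le C/\nu$, and
\begin{equation}\label{stable}
\E(\|a_p\|^2/\|b_p\|^2)\le CN^{1-2/\alpha},
\end{equation}
with $C$ independent of $\bar s$. By symmetry $K_u$ is diagonal, and its entries are at most $\bar s^2/N$. Lemma \ref{l0}(ii) with $\ell=1$ allows us to take $\kappa=1/N$.

(a) By \eqref{low} and \eqref{stable}, $g_1\asymp g_r\asymp N^{1-2/\alpha}\gg1/N$. Apply Theorem \ref{t1}(a).

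(b) Take $s_i=\bar s$ for $i\le r+1$ and $s_i=1$ otherwise. The first $r+1$ diagonal entries of $K_u$ share a value $k_1$, and the others are at most $1/(N-r-1)$. There is an $M$ independent of $\bar s$ such that $\Pr(\sum_{i>1}s_i^2\varepsilon_i^2\le M\nu)\ge1/2$ for all large $N$. Therefore
\[
k_1\ge\tfrac14\Pr(\bar s^2\varepsilon_1^2\ge M\nu)\ge c\,\bar s^{\alpha}/N .
\]
The matrix Bernstein inequality \cite{Tr}, applied along matchings, gives
\[
\E\|\hK_u-K_u\|\le C\{(\|K_u\|\ln N/T)^{1/2}+\ln N/T\}=o(1/N).
\]
Also $\|S(a_p+b_p)-S(b_p)\|\le2\|a_p\|/\|b_p\|$. By \eqref{stable}, $\alpha\le1$, and the inequalities of Markov and Weyl, with probability at least $3/4-o(1)$,
\[
\max_j\big|\{N\lambda_j(\hK_y)\}^{1/2}-\{N\lambda_j(K_u)\}^{1/2}\big|\le C_1,
\]
where $C_1$ does not depend on $\bar s$. Put $x=(Nk_1)^{1/2}$, which is large when $\bar s$ is large. For a large fixed $\bar s$, on this event,
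\[
N(\hat\lambda_r-\hat\lambda_{r+1})\le4C_1x<(x-C_1)^2-(2+C_1)^2\le N(\hat\lambda_{r+1}-\hat\lambda_{r+2}).
\]
Since $\ER_j-1=(\hat\lambda_j-\hat\lambda_{j+1})/\hat\lambda_{j+1}$, it follows that $\ER_r<\ER_{r+1}$. \qed

\medskip
For Theorem \ref{t4} we use the following case of the density theorem for semialgebraic relations \cite{FGLNP,FPS}. Repeated points are allowed, as one sees by perturbing the points and passing to the limit.

\begin{lemma}[\cite{FGLNP,FPS}]\label{dens}
For every $d$ and $\epsilon_0>0$ there is an $\epsilon_1>0$ with the following property. Let $x_1,\dots,x_N,w_1,\dots,w_n\in\R^d$ satisfy $\langle x_i,w_p\rangle>1$ for at least $\epsilon_0Nn$ index pairs $(i,p)$. Then $\langle x_i,w_p\rangle\ge1$ on some product set $\mathcal I\times\mathcal J$ with $|\mathcal I|\ge\epsilon_1N$ and $|\mathcal J|\ge\epsilon_1n$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{t4}.}
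Write $X=A+B$, where $A$ and $B$ have columns $a_p$ and $b_p$. The choice $L=A$ gives $\zeta_{r+1}\le\|\tanh B\|^2/(Nn)\lesssim\kappa$.

For the lower bound, work on the event that the sets $\mathcal I_k$ defined after \eqref{balls} each have at least $2c_0T$ elements. Let $L$ be any matrix of rank less than $r$, and put $\Delta=A-L$. No constant or event below depends on $L$.

\textbf{Step 1: many entries of $\Delta$ are large.} Write $\Lambda=N^{-1/2}V\,{\rm diag}(\theta_j^{1/2})\,O$, where $V^\top V=NI_r$ and $O$ is orthogonal. The rows $v_i$ of $V$ satisfy $N^{-1}\sum\|v_i\|^4=N\sum P_{ii}^2\le C$. Draw $i_1,\dots,i_r$ independently and uniformly, and let $W$ have rows $v_{i_1},\dots,v_{i_r}$. The Cauchy--Binet formula gives $\E(\det W)^2=r!$, and Hadamard's inequality gives $\E(\det W)^4\le C^r$. By the Paley--Zygmund and Markov inequalities, with probability at least $c$ we have both $|\det W|\ge1/2$ and $\|W\|_F\le C$, hence $\sigma_{\min}(W)\ge c$.

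Independently, draw pairs $p_1,\dots,p_r$ uniformly. With probability at least $c$, each $p_k$ joins $\mathcal I_0$ to $\mathcal I_k$. When both events occur, \eqref{balls} shows that the $r\times r$ matrix $(A_{i_kp_l})$ has least singular value at least $c\sqrt\rho$. The matrix $(L_{i_kp_l})$ is singular, so some $|\Delta_{i_kp_l}|$ exceeds $c_1\sqrt\rho$, for a constant $c_1>0$. Each position $(i_k,p_l)$ is uniformly distributed. A union bound over the $r^2$ positions shows that at least $2\epsilon_0Nn$ entries of $\Delta$ exceed $c_1\sqrt\rho$ in absolute value, for a constant $\epsilon_0>0$.

\textbf{Step 2: they contain a rectangle.} Half of these entries have the same sign, which we may take to be positive because $\tanh$ is odd. As $\rank\Delta\le2r$, the entries of $\Delta/(c_1\sqrt\rho)$ are inner products in $\R^{2r}$. By Lemma \ref{dens}, $\Delta_{ip}\ge c_1\sqrt\rho$ on a set $\mathcal I\times\mathcal J$ with $|\mathcal I|\ge\epsilon_1N$ and $|\mathcal J|\ge\epsilon_1n$.

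\textbf{Step 3: the rectangle is visible in the spectral norm.} Given $\epsilon>0$, Assumption \ref{a4}(ii) and Markov's inequality provide an $M$ such that, with probability at least $1-\epsilon$ for large $m$, at most $\epsilon_1^2Nn/2$ entries of $B$ exceed $M$ in absolute value. Put $D=\tanh(B+\Delta)-\tanh B$. All entries of $D$ on $\mathcal I\times\mathcal J$ are nonnegative. At least half of them have $|B_{ip}|\le M$, and there $D_{ip}\ge c_M\sqrt\rho$ with $c_M=c_1/\cosh^2(M+c_1)$. Testing $D$ against the indicator vectors of $\mathcal I$ and $\mathcal J$ gives
\[
\|\tanh(X-L)\|+\|\tanh B\|\ge\|D\|\ge\tfrac12c_M\epsilon_1\sqrt{\rho Nn}.
\]
Taking the infimum over $L$ proves \eqref{zeta}.

If $\kappa\ll\omega\ll\rho$, then $\zeta_{r+1}\ll\omega\ll\zeta_r$. The $\zeta_j$ are nonincreasing, so BRE is consistent. Finally, let $\kappa=O(\delta)$ and $\rho\gg\sqrt\delta$. Since $\zeta_1\le1$, the ratio $(\zeta_j+\delta)/(\zeta_{j+1}+\delta)$ is $O_p(1/\rho)$ for $j<r$ and $O_p(1)$ for $j>r$. At $j=r$ it is at least of order $\rho/\delta\gg1/\rho$. \qed

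\end{document}
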